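\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Gr}{\mathcal{G}}
\newcommand{\la}{\lambda}
\newcommand{\pa}{\partial}
\newcommand{\de}{\delta}
\newcommand{\Om}{\Omega}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\pf}{\noindent{\bf Proof:}\ }
\newcommand{\epf}{\hfill$\square$\medskip}

\title{\sf The Camassa-Holm energy, related action variables,
and a sharp twist condition for algebro-geometric solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

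\begin{document}
\maketitle

\begin{abstract}
Holm and Qiao derived algebro-geometric solutions of the Camassa-Holm (CH)
equation from an $N$-dimensional integrable system of Neumann type, for one
spectral curve at a time. This paper determines how the smooth solutions with
positive momentum depend on the curve, in every genus $g=N-1$ and at every
amplitude. Fix the mean value and the wave numbers $k_1<\dots<k_g$, and measure
frequencies relative to the mean drift of the fluid. We prove that:
\begin{enumerate}
\item the action variables fill an open simplex, and the Hessian of the energy
has an explicit diagonal form, with at most one zero coefficient; and
\item concavity of the energy, nondegeneracy of the frequency map everywhere,
and global injectivity of that map are each equivalent to
$$\cosh^2(\pi/k_2)+\cosh(\pi/k_2)\cos(\pi k_1/k_2)\le 2,$$
or to $k_1\ge\sqrt3$ when $g=1$.
\end{enumerate}
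In particular, these properties hold on all finite-gap families of period $L$
if and only if $L\le4\ln(1+\sqrt2)$. We also show that solutions periodic in
both space and time are dense in every genus.
\end{abstract}

\noindent{\bf Keywords}\ \ CH equation, Algebro-geometric solution,
Neumann-like system, Action variables, Frequency map, Twist condition.

\medskip
\noindent{\it AMS Subject: 37K10; 37K20; 35Q35}

\section{Introduction}

The shallow water equation of Camassa and Holm \cite{CH},
\begin{equation}
m_t+um_x+2u_xm=0,\qquad m=u-u_{xx}, \label{CH}
\end{equation}
is an integrable Hamiltonian system, with Poisson operator $-(\pa m+m\pa)$ and
energy density $\frac12(u^2+u_x^2)$. Holm and Qiao \cite{HQ} turned its spectral
problem into a Neumann-like system on a symplectic submanifold of $\R^{2N}$.
They proved this system integrable and used it to represent algebro-geometric
solutions of Eq.~(\ref{CH}).

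The solutions attached to a given curve are now well understood. See Constantin
and McKean \cite{CM}, Alber et al.\ \cite{AC}, Gesztesy and Holden
\cite{GH1,GH2}, and Kalla and Klein \cite{KK}. Eckhardt and Kostenko \cite{EK}
solved the inverse problem for periodic multi-peakons, and Quaschner and
Steneker \cite{QS} studied the approximation of jets by finite-gap solutions.
The real smooth solutions with $m>0$ have the form
$$u=U(kx-\omega t+\vartheta^0),\qquad 0<k_1<\dots<k_g,$$
where $U$ is a function on a $g$-dimensional torus.

The next question is how the frequencies change from one torus to another, and
whether they determine the torus. Nondegeneracy of the frequency map, called the
twist condition, is a basic hypothesis of perturbation theory. For the KdV
equation it holds at every finite-gap torus, by work of Krichever \cite{Kr} and
Bikbaev and Kuksin \cite{BK}. Concavity of the KdV Hamiltonian in the actions
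was studied in \cite{KoK,KMMT}, and Huang \cite{Hu} recently gave a diagonal
form for its finite-gap Hessian. For the CH equation, the related results known
to us concern one-phase waves: their modulation equations \cite{AG}, and their
period function and stability \cite{GV,GMNP}. We know of no earlier result on
the twist condition at arbitrary amplitude in higher genus.

The present paper answers this question for all $g$ and $k$. Write
$\av{\cdot}$ for the average over the torus, and put
\begin{equation}
M=\av{u},\quad H=\tfrac12\av{u^2+u_x^2},\quad
v=\frac{\av{u\sqrt m}}{\av{\sqrt m}},\quad \nu_j=\omega_j-vk_j. \label{means}
\end{equation}
Since $(\sqrt m)_t+(u\sqrt m)_x=0$, the number $v$ is the mean drift of the
fluid, and the $\nu_j$ are the frequencies in the drifting frame. There are two
main results.
\begin{itemize}
\item First, for fixed $k$ and $M$ the actions $I_1,\dots,I_g$ are global
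coordinates on the family of tori. They fill a simplex, and
$\nu_j=\pa H/\pa I_j$ (Theorem \ref{Th1}). We diagonalize the Hessian of $H$ and
find the rule that orders its signs. The frequency map $I\mapsto\nu$ always has
rank at least $g-1$ (Theorem \ref{Th2}).

\item Second, we find exactly when the twist condition holds at all amplitudes
(Theorem \ref{Th3}). The criterion is
\begin{equation}
\begin{cases}
k_1\ge\sqrt3, & g=1,\\[1mm]
\cosh^2\dfrac{\pi}{k_2}+\cosh\dfrac{\pi}{k_2}\,\cos\dfrac{\pi k_1}{k_2}\le2,
& g\ge2.
\end{cases} \label{T}
\end{equation}
If it holds, then $H$ is strictly concave and $k,M,\nu$ determine the solution
up to its phases. If it fails, then some tori are degenerate and some distinct
tori have equal frequencies. So the KdV nondegeneracy theorem extends to the CH
equation only in this range. For period $L$ the sharp bound is
$L\le4\ln(1+\sqrt2)$. It is smaller than the bound $2\pi/\sqrt3$ suggested by
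the linear dispersion relation.
\end{itemize}

The proof has four steps.

-- Describe a spectral curve by a comb domain with a marked boundary point $a$.
The CH equation corresponds to $a=1$.

-- Diagonalize the Hessian in the lengths of the slits of the comb.

-- Let $a$ move, and show that the Hessian loses definiteness at a single
position $a_*$.

-- Minimize $a_*$ over all slit lengths by two monotonicity properties.

Section 2 recalls the solutions and their relation to the Neumann-like system.
Section 3 treats the actions and the Hessian. Section 4 proves the criterion
(\ref{T}) and its consequences. Two auxiliary proofs are in the Appendix.

We use the following conventions. A prime denotes $d/dz$. The symbol $\de$
denotes a derivative with respect to parameters, taken at fixed $z$. Values on
$\R$ are limits from the upper half plane $\C_+$, and $\R_+=(0,\infty)$. Let $f$
be analytic in $\C_+$, bounded at $\infty$, and real on $\R$ outside a bounded
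interval. Suppose that $f$ is continuous up to $\R$, except for finitely many
singularities of order $|z-e|^{-1/2}$. Then Cauchy's formula gives
\begin{equation}
f(z)=f(\infty)+\frac1\pi\int_\R\frac{\im f(\zeta)}{\zeta-z}\,d\zeta.
\label{Cauchy}
\end{equation}
Simple poles on $\R$ with real residues are allowed if their polar parts are
added on the right.

\section{The CH spectral problem and algebro-geometric solutions}

In the CH spectral problem $\psi_{xx}=\frac14\psi-\frac12\la m\psi$ we put
$z=1/\la$. Choose branch points $e_0>e_1>\dots>e_{2g+1}\ge0$, and set
$$R(z)=\prod_{i=0}^{2g+1}(z-e_i),\quad E=\bigcup_{j=0}^g[e_{2j+1},e_{2j}],\quad
G_j=(e_{2j},e_{2j-1}),\quad 1\le j\le g.$$
The components of $E$ are the bands. The gaps $G_j$ are numbered from right to
left, and $G_0$ denotes the gap through $\infty$. We take $\sqrt R\sim z^{g+1}$,
analytic off $E$. It is imaginary on the bands and has sign $(-1)^j$ on $G_j$
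for $j\ge1$. Smooth CH solutions correspond to $e_{2g+1}=0$. The case
$e_{2g+1}>0$ will arise as a limit.

For $M>0$, define two Abelian integrals on $\C_+$:
\begin{equation}
P(z)=M\int_{e_0}^z\frac{C(\zeta)\,d\zeta}{\zeta\sqrt{R(\zeta)}},\qquad
\Om(z)=\int_{e_0}^z\frac{B(\zeta)\,d\zeta}{\sqrt{R(\zeta)}}. \label{PO}
\end{equation}
Here $C$ and $B$ are monic polynomials of degrees $g$ and $g+1$, fixed by
\begin{equation}
\int_{G_j}P'\,dz=\int_{G_j}\Om'\,dz=0\quad(1\le j\le g),\qquad
\Om'=1+O(z^{-2}). \label{norm}
\end{equation}
These linear conditions have a unique solution, because a nonzero polynomial of
degree less than $g$ cannot vanish in all $g$ gaps. We have
$C=\prod_j(z-c_j)$ with $c_j\in G_j$.

Both $P$ and $\Om$ are imaginary on $E$ and have constant imaginary parts on
each $G_j$, $j\ge1$. The function $\Om$ is real on $G_0$. Put
$$k_j=\im P|_{G_j},\qquad \nu_j=\im\Om|_{G_j},\qquad h_j=\re P(c_j),$$
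and define $a,H,v$ by the expansions at infinity
\begin{equation}
P=a-\frac Mz-\frac H{z^2}+\cdots,\qquad \Om=z-v+O(z^{-1}). \label{exp}
\end{equation}

Now let $e_{2g+1}=0$, and choose $M$ so that $a=1$. Let $\T$ be the product of
the ovals $\{(\mu_j,y_j):\mu_j\in\overline{G_j},\ y_j^2=R(\mu_j)\}$. On $\T$ set
$$F(z)=\prod_{j=1}^g(z-\mu_j),\qquad u=\frac12\sum_ie_i-\sum_j\mu_j,$$
and consider the Dubrovin equations
\begin{equation}
\mu_{j,x}=\frac{y_j}{\mu_jF'(\mu_j)},\qquad \mu_{j,t}=-(u+\mu_j)\mu_{j,x}.
\label{Dub}
\end{equation}
They define two smooth vector fields on $\T$. The next proposition is
essentially known \cite{CM,AC,GH1,GH2}. The Appendix proves it in our
normalization.

\begin{proposition}\label{Pr1}
There are angle coordinates on $\T$ in which Eq.~(\ref{Dub}) has the solution
$\vartheta=kx-\omega t+\vartheta^0$, where $\omega_j=\nu_j+vk_j$. The function
$u$ is a global smooth solution of Eq.~(\ref{CH}) with $m>0$, and
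\begin{equation}
F_x^2-2FF_{xx}+(1-2m/z)F^2=R(z)/z^2. \label{FF}
\end{equation}
The constants $M,H,v$ are the averages in Eq.~(\ref{means}). Moreover,
$P^2\sim-2I_0/z$ as $z\to0$, where $I_0=\av{\sqrt m}^2$.
\end{proposition}

\begin{remark}\rm
All these solutions come from the Neumann-like system of \cite{HQ}. Take
$N=g+1$, $z_i=1/\la_i=e_{2i-2}$, and
$q_i^2=z_iF(z_i)/\prod_{l\ne i}(z_i-z_l)\ge0$. Lagrange interpolation gives the
constraint $\sum\la_iq_i^2=1$, and also $u=\sum q_i^2+{\rm const}$. At $z=z_i$,
Eq.~(\ref{FF}) becomes $q_{i,xx}=\frac14q_i-\frac12\la_imq_i$.

We do not use the theta function formula with linear phases stated in
\cite{HQ}. The holomorphic form $\sum d\mu_j/y_j$ takes the nonconstant value
$-1/F(0)$ on $\pa_x$. Linearization therefore needs a differential of the third
kind, as explained in \cite{CM,AC}.
\end{remark}

\section{Action variables and the Hessian of the energy}

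\subsection{The comb domain}

By the Schwarz-Christoffel formula, $P$ maps $\C_+$ conformally onto the comb
$$\Pi=\{w:\re w>0,\ 0<\im w<X\}\setminus\bigcup_{j=1}^g\big(ik_j+(0,h_j]\big).$$
Here $0<k_1<\dots<k_g<X$, and the width $X$ is infinite exactly when
$e_{2g+1}=0$. The point $c_j$ goes to the tip of the $j$-th slit, and
$P''(c_j)<0$. The real arc from $e_0$ through $\infty$ to $0$ goes to $\R_+$.
This description is due to Marchenko and Ostrovskii \cite{MO}. Badanin, Klein
and Korotyaev \cite{BKK} applied it to the CH spectral problem and its trace
formula.

\begin{lemma}\label{L1}
Each choice of $k$ and $X$ as above, $h\in\R_+^g$, $a>0$ and $M>0$ comes from
exactly one set of branch points. In each of the cases $X=\infty$ and $X<\infty$
the dependence is real-analytic. For a variation that fixes $k$ and $X$,
\begin{equation}
\de P=D(z)/\sqrt R,\qquad \de P(c_j)=\de h_j, \label{dP}
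\end{equation}
where $D$ is a real polynomial. If also $\de a=\de M=0$, then $\deg D\le g-1$.
\end{lemma}

\pf There is a unique conformal map $\C_+\to\Pi$ with $P(0)=\infty$ and
$P=a-M/z+\cdots$, and it has the form (\ref{PO}). This proves the first
statement.

If $k$ and $X$ are fixed, then $\de P$ is real on the gaps and imaginary on the
bands. Near $e_i\ne0$ we have $\de P=-P'\de e_i+O(1)$. Near $0$ we have
$\de P=O(|z|^{-1/2})$ if $X=\infty$, and $\de P=O(1)$ otherwise. By reflection
$\sqrt R\,\de P$ is entire, and by Eq.~(\ref{exp}) it is a polynomial with the
stated degree bound. Since $P'(c_j)=0$, we get $\de P(c_j)=\de h_j$.

If $h,a,M$ are fixed too, then $D=0$, so all $\de e_i=0$. The analytic map from
the branch points and $M$ to the comb parameters thus has an injective
differential. The dimensions agree, so its inverse is analytic. \epf

We also need two degenerations of the comb. They are justified in the Appendix.

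\begin{lemma}\label{L2}
Fix $k$, $X$ and $M$.
\begin{enumerate}
\item Let $X=\infty$ and $h_n\to\infty$, with $a$ and the other $h_j$ fixed.
Then $e_0,\dots,e_{2n-1}$ and $c_1,\dots,c_{n-1}$ tend to those of the comb of
width $k_n$ with the first $n-1$ slits. All other $e_i$ and $c_j$ tend to $0$.
The functions $\re P$ and $\re\Om$ converge with their derivatives, locally
uniformly away from the limiting bands and $0$.
\item Let $g=1$, $h_1\to0$ and $a\to a_0$. If $a_0>0$, then $e_0,e_3$ tend to
the branch points of the comb without slits, and $e_1,c_1,e_2$ tend to the
preimage of $ik_1$. If $a_0=0$, then $e_1/e_0\to0$.
\end{enumerate}
\end{lemma}

\subsection{Global action variables}

Let $X=\infty$ and $a=1$. Define
$$I_j=\frac1\pi\int_{G_j}\re P\,dz,\qquad j=1,\dots,g.$$
If $k\in(2\pi/L)\Z^g$, then the solution has period $L$ and its Floquet
multipliers are $e^{\pm LP/2}$. In that case the $I_j$ are, up to a constant
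factor, the action integrals of Penskoi's canonical variables \cite{Pe} for the
operator $\pa m+m\pa$.

\begin{theorem}\label{Th1}
For fixed $k$,
\begin{equation}
M=I_0+\sum_{j=1}^gk_jI_j,\qquad dH=v\,dM+\sum_{j=1}^g\nu_j\,dI_j. \label{law}
\end{equation}
For fixed $k$ and $M$, the map $h\mapsto I$ is a real-analytic diffeomorphism of
$\R_+^g$ onto the simplex
$$\Delta=\Big\{I\in\R_+^g:\ \sum_jk_jI_j<M\Big\}.$$
\end{theorem}

\pf Eq.~(\ref{Cauchy}) for $P^2$ reads
\begin{equation}
P(z)^2=1-\frac{2I_0}z+\frac2\pi\sum_jk_j\int_{G_j}
\frac{\re P(\zeta)}{\zeta-z}\,d\zeta. \label{P2}
\end{equation}
The coefficient of $1/z$ gives the first identity. The function $\Om\,\de P$ has
imaginary part $\nu_j\de P$ on $G_j$ and is real on the rest of $\R$. Its
coefficient of $1/z$ is $v\,\de M-\de H$. So Eq.~(\ref{Cauchy}) gives the second
identity.

Now fix $M$. If all $\de I_j=0$, then $D$ vanishes in every gap, so $D=0$ and
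$\de h=0$. Hence $h\mapsto I$ is a local diffeomorphism into $\Delta$. Since
$\Delta$ is simply connected, it remains to show that the map is proper. Let
$I_0,\dots,I_g$ be bounded away from zero.

The function $\kappa=\im P$ is nonincreasing on $(0,e_0)$, and
\begin{equation}
P(z)=1+\frac1\pi\int_0^{e_0}\frac{\kappa(\zeta)\,d\zeta}{\zeta-z}
=1+\frac1\pi\int_0^{e_0}\ln\Big(1-\frac\zeta z\Big)\,|d\kappa(\zeta)|.
\label{Her}
\end{equation}
In particular $\pi M=\int\kappa\,d\zeta\ge k_1e_1$. Since $\pi I_j\le h_je_1$,
the $h_j$ are bounded away from zero.

By Eq.~(\ref{P2}), we have $P(-s)^2\ge2I_0/s$ for $s>0$, and
$\kappa(\zeta)^2\le2I_0/\zeta$ on $(0,e_{2g})$. Also $\kappa\le k_g$ on
$(e_{2g},e_0)$. With $s=4e_{2g}$, Eq.~(\ref{Her}) therefore gives
$$\sqrt{2I_0/s}\le P(-s)\le1+\frac1\pi\sqrt{2I_0/s}
+\frac{k_g}\pi\ln\Big(1+\frac1s\Big)+M.$$
So $e_{2g}$ is bounded away from zero. The two forms of Eq.~(\ref{Her}) now give
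$h_j\le P(-c_j)\le1+M/e_{2g}$, which proves properness. \epf

\subsection{Diagonal form and signs of the Hessian}

For any comb and any $a$, introduce the rational function
\begin{equation}
V=\frac{\Om'}{P'}=\frac{zB(z)}{MC(z)},\qquad
r_j=\Res_{c_j}V=\frac{\Om'(c_j)}{P''(c_j)}. \label{V}
\end{equation}
Thus $r_j$ has the sign of $-\Om'(c_j)$.

\begin{lemma}\label{L3}
Let $X=\infty$ and $a>0$. There is $z_*\ge0$ such that
${\rm sgn}\,r_j={\rm sgn}(z_*-c_j)$ for all $j$. If the other parameters are
fixed and $h_1$ is large enough, then all $r_j>0$.
\end{lemma}

\pf On $\R_+$ put $W=\re\Om/\re P$ off $E$, and $W=V$ on $E$. This function is
continuous, and $W\to+\infty$ as $z\to+\infty$. For real $\tau$,
$$(\Om-\tau P)'=\frac{n_\tau(z)}{z\sqrt R},\qquad n_\tau=zB-\tau MC,\qquad
\deg n_\tau=g+2.$$
The function $\re(\Om-\tau P)$ vanishes at all branch points. By Rolle's
theorem, $n_\tau$ has at least one more zero than $W-\tau$ in each of
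$G_1,\dots,G_g$, and at least as many in $(e_0,\infty)$. On $E$, a zero of
$W-\tau$ is a zero of $n_\tau$. So $W$ takes each value at most twice, with
multiplicities counted off $E$.

A local maximum of $W$ would produce a value taken three times. Hence $W$
decreases strictly up to some $z_*\ge0$ and then increases strictly. Off $E$ its
derivative can vanish only at $z_*$, since any other critical point would give a
triple zero. The sign rule follows from $W'(c_j)=\Om'(c_j)/h_j$.

Let $h_1\to\infty$. By Lemma \ref{L2}, $c_1\to0$, and on the limiting interval
$(0,e_1)$ the function $W$ tends to $-\sqrt{(e_0-z)(e_1-z)}/\re P$. This limit
is negative and tends to $0$ as $z\to0$. So there are fixed $0<z_1<z_2$ with
$W(z_1)>W(z_2)$ for all large $h_1$. Then $z_*>z_1>c_1$ for large $h_1$. \epf

\begin{theorem}\label{Th2}
Fix $k$ and $M$, and regard $H$ as a function on $\Delta$. Then
\begin{equation}
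\sum_{i,j=1}^g\frac{\pa^2H}{\pa I_i\pa I_j}\,\de I_i\,\de I_j
=-\sum_{j=1}^gr_j\,(\de h_j)^2. \label{Hess}
\end{equation}
In the sequence $r_1,\dots,r_g$ the negative terms come first, then at most one
zero, and then the positive terms. So the frequency map has rank at least $g-1$.
It is degenerate exactly when $B$ and $C$ have a common zero.
\end{theorem}

\pf By Eq.~(\ref{law}), the left side equals $\sum\de\nu_j\,\de I_j$. The
function $\de\Om\,\de P$ is $O(z^{-2})$ at $\infty$ and bounded at $0$. It has
imaginary part $\de\nu_j\,\de P$ on $G_j$ and is real on the rest of $\R$. Near
$e_i\ne0$ we have $\de\Om=-\Om'\de e_i+O(1)=V\de P+O(1)$. Thus $\de\Om\,\de P$
has the same polar part there as $V(\de P)^2$. Eq.~(\ref{Cauchy}) gives
$$\sum_j\de\nu_j\,\de I_j=\sum_{i=0}^{2g}\Res_{e_i}V(\de P)^2.$$
By Lemma \ref{L1}, $V(\de P)^2$ is rational, regular at $0$, and $O(z^{-2})$ at
$\infty$. Its other residues are $r_j(\de h_j)^2$, at the points $c_j$. This
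proves Eq.~(\ref{Hess}). The rest follows from Lemma \ref{L3}. \epf

\begin{remark}\rm
The idea of varying the curve at fixed wave numbers and examining common zeros
of two Abelian differentials comes from \cite{Kr,BK}. Eq.~(\ref{Hess}) is a CH
counterpart of the KdV formula in \cite[Proposition A.4]{Hu}. For KdV the
diagonal coefficients all have one sign. Here the signs can change with the
amplitudes, and the next section decides when they do.
\end{remark}

\section{The sharp twist condition}

By Theorem \ref{Th2}, the Hessian is negative definite exactly when $r_1>0$. We
study $r_1$ for all $a>0$ and return to $a=1$ at the end.

\subsection{Green's function and the critical position}

Let $\Gr(z,\zeta)$ be Green's function of $\overline\C\setminus E$, with
singularity $-\ln|z-\zeta|$. Define $K_j$, analytic in $\C_+$, by
$$\re K_j(z)=\pa_\zeta\Gr(z,\zeta)\big|_{\zeta=c_j},\qquad K_j(e_0)=0,$$
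where $\zeta$ is real. Then $K_j-1/(z-c_j)$ is regular at $c_j$. The function
$K_j$ is imaginary on $E$, real on $G_0$, and has constant imaginary part on
each gap. By reflection,
\begin{equation}
K_j'=\frac{A_j(z)}{(z-c_j)^2\sqrt R},\qquad \deg A_j\le g+1, \label{K}
\end{equation}
with a real polynomial $A_j$. We count a drop in its degree as a zero at
$\infty$.

\begin{lemma}\label{L4}
Let $X\le\infty$. As a function of $w=P(z)\in\R_+$, $K_j$ has exactly one
critical point, which is a nondegenerate maximum. If $g\ge2$, then
$K_2'(c_1)<0$.
\end{lemma}

\pf The product $K_jP'$ is regular at $c_j$, is $O(z^{-2})$ at $\infty$, and has
at most a simple pole at $0$. By Eq.~(\ref{norm}), its imaginary part has
integral zero over each gap. So Eq.~(\ref{Cauchy}) shows that its residue at $0$
vanishes.

If $X=\infty$, this means that $K_j=O(|z|^{3/2})$, so $A_j(0)=0$. If $X<\infty$,
it means that $K_j(0)=0$, so $A_j$ has a zero in $(0,e_{2g+1})$. In both cases
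$K_j$ vanishes at the two ends of the arc $P^{-1}(\R_+)$, which gives a zero of
$A_j$ on that arc. Rolle's theorem gives one more in each $G_i$ with
$i\ne0,j$. We have found $g+1$ zeros, so they are simple and there are no
others.

Hence $K_j'<0$ throughout $G_j\setminus\{c_j\}$. The sign of $\sqrt R$ changes
across each band. It follows that $\re K_j$ first increases and then decreases
on $G_{j-1},\dots,G_1$ and on the arc. It first decreases and then increases on
$G_{j+1},\dots,G_g$. This proves the first statement, and it also gives
\begin{equation}
\re K_2(c_1)>0>\re K_1(c_2). \label{signs}
\end{equation}

Choose $\tau>0$ so that $\varphi=\re K_2-\tau\Gr(\cdot,c_2)$ vanishes at $c_1$.
On the gaps, $\varphi'$ again has the form (\ref{K}) with $j=2$. Its numerator
has a zero in each of $G_0,G_3,\dots,G_g$, and a zero on each side of $c_1$ in
$G_1$. These are all of its $g+1$ zeros. So $\varphi'<0$ on
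$G_2\setminus\{c_2\}$, and its signs on $G_1$ are $+,-,+$. In particular
$\varphi'(c_1)<0$. By the symmetry of $\Gr$ and Eq.~(\ref{signs}),
$$K_2'(c_1)=\varphi'(c_1)+\tau\re K_1(c_2)<0.$$
\epf

\begin{lemma}\label{L5}
Each comb $\Pi$ has a number $a_*>0$, real-analytic in $h$, such that
${\rm sgn}\,r_1={\rm sgn}(a_*-a)$. At $a=a_*$ we have $\pa_a[\Om'(c_1)]>0$.
\end{lemma}

\pf As $\zeta\to\infty$ along $\R$,
$$\Gr(z,\zeta)=\Gr(z,\infty)+\zeta^{-1}\re\Om(z)+O(\zeta^{-2}).$$
Indeed, the coefficient of $\zeta^{-1}$ is harmonic off $E$, vanishes on $E$,
and equals $\re z+O(1)$ at infinity. Differentiating at $z=c_1$ gives
$K_1(\zeta)=K_1(\infty)+\Om'(c_1)/\zeta+\cdots$. Since $P=a-M/\zeta+\cdots$,
$$\Om'(c_1)=-M\,\frac{dK_1}{dw}\Big|_{w=a}.$$
Changing $a$ or $M$ with $\Pi$ fixed changes $z$ by an automorphism of $\C_+$.
By conformal invariance of $\Gr$, this only multiplies $K_1$, as a function of
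$w$, by a positive constant. So we take $a_*$ to be the maximum point from
Lemma \ref{L4}. Analyticity follows from the implicit function theorem. \epf

\subsection{Two monotonicity properties}

Let us vary $h$ while $k,X,a,M$ stay fixed. The function $\de\Om-V\de P$ is
bounded at the branch points, at $0$ and at $\infty$. Its polar part at $c_j$ is
$-r_j\de h_j/(z-c_j)$. Its real part vanishes on $E$ and extends harmonically
across the gaps, apart from these poles. By the maximum principle,
$$\re(\de\Om-V\de P)=-\sum_jr_j\,\de h_j\,\re K_j.$$
Now take $a=a_*$. Then $r_1=0$, $V$ is regular at $c_1$, and
$\Om''(c_1)=V(c_1)P''(c_1)$. We differentiate the last identity at $c_1$ and use
$\de P'(c_1)+P''(c_1)\de c_1=0$. The total variation of $\Om'(c_1)$ is then
\begin{equation}
\de\Om'(c_1)+\Om''(c_1)\de c_1
=V'(c_1)\,\de h_1-\sum_{j\ge2}r_jK_j'(c_1)\,\de h_j. \label{var}
\end{equation}
By Lemma \ref{L5}, $\de a_*$ has the opposite sign to this expression.

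\begin{lemma}\label{L6}
If $X=\infty$ and $g\ge2$, then $\pa a_*/\pa h_2<0$.
\end{lemma}

\pf Since $r_1=0$, Lemma \ref{L3} gives $r_2>0$. Lemma \ref{L4} gives
$K_2'(c_1)<0$. So the coefficient of $\de h_2$ in Eq.~(\ref{var}) is positive.
\epf

\begin{lemma}\label{L7}
If $X\le\infty$ and $g=1$, then $\pa a_*/\pa h_1>0$.
\end{lemma}

\pf Write $c=c_1$. We must show that $V'(c)<0$ when $r_1=0$. In that case
$B=(z-c)(z-n)$ and $V=z(z-n)/M$. The condition at infinity in Eq.~(\ref{norm})
gives $c+n=\frac12\sum e_i$.

Let $\rho=1/(z\sqrt{|R|})$ on $G_1$ and $\rho=0$ elsewhere, and put
$\sigma_l=\int(z-c)^l\rho\,dz$. The two gap conditions in Eq.~(\ref{norm}) read
$\sigma_1=0$ and $\sigma_3+(2c-n)\sigma_2=0$. Therefore
\begin{equation}
MV'(c)=-\frac{\sigma_3}{\sigma_2},\qquad
e_0+e_1+e_2+e_3-6c=\frac{2\sigma_3}{\sigma_2}. \label{skew}
\end{equation}
It remains to prove $\sigma_3>0$. We use the classical single-crossing test for
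the sign of a third moment.

From $\sigma_3>-(c-e_2)\sigma_2$ and Eq.~(\ref{skew}) we get
$e_0+e_1>4c+e_2-e_3>4c$. Hence $c<e_0/2$. On $G_1$,
$$\rho^{-2}=[z(z-e_3)]\,[z(e_0-z)]\,[(e_1-z)(z-e_2)].$$
Let $z_0$ be the midpoint of $G_1$, and let $b=\min(c,z_0)$. For $0<s<b-e_2$,
the first two brackets are larger at $b+s$ than at $b-s$, and the third is not
smaller. So $\rho(b+s)<\rho(b-s)$ for these $s$.

If $b=z_0$, this inequality puts the mean $c$ of $\rho$ below $z_0$, which
contradicts $b\le c$. Hence $b=c<z_0$. Put $s_0=c-e_2$ and
$d(s)=\rho(c+s)-\rho(c-s)$. Then $d<0$ on $(0,s_0)$ and $d\ge0$ for $s>s_0$.
Since $\int_0^\infty s\,d(s)\,ds=\sigma_1=0$, we obtain
$$\sigma_3=\int_0^\infty s(s^2-s_0^2)\,d(s)\,ds>0.$$
\epf

\subsection{The extremal comb}

For $k_1<X<\infty$, let $a_0(k_1,X)$ be the positive root of
\begin{equation}
\cosh^2\frac{\pi a}X+\cosh\frac{\pi a}X\,\cos\frac{\pi k_1}X=2. \label{a0}
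\end{equation}
The left side is less than $2$ at $a=0$ and increases strictly to infinity, so
there is exactly one such root. Put $a_0(k_1,\infty)=k_1/\sqrt3$.

\begin{proposition}\label{Pr2}
Let $X=\infty$, and set $k_2=\infty$ if $g=1$. Then
$$\inf_{h\in\R_+^g}a_*=a_0(k_1,k_2),$$
and the infimum is not attained.
\end{proposition}

\pf Consider first one slit in a comb of any width $X\le\infty$. By Lemma
\ref{L7}, $a_*$ decreases strictly to a limit $a_0\ge0$ as $h_1\downarrow0$.
Along this family Eq.~(\ref{skew}) holds, with
$|\sigma_3|/\sigma_2\le e_1-e_2$. In particular $e_0\le8e_1$, so $a_0>0$ by
Lemma \ref{L2}. In the limit Eq.~(\ref{skew}) becomes
\begin{equation}
e_0+e_3=4c,\qquad P(c)=ik_1, \label{lim}
\end{equation}
for the comb without slits and $a=a_0$.

If $X=\infty$, then $P^2=a_0^2-2a_0M/z$ and $e_3=0$. So Eq.~(\ref{lim}) gives
$k_1^2=3a_0^2$. If $X<\infty$, then $\cosh(\pi P/X)=\gamma-A/z$, where
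$\gamma=\cosh(\pi a_0/X)$ and $A>0$. Now Eq.~(\ref{lim}) reads
$$\frac1{\gamma-1}+\frac1{\gamma+1}=\frac4{\gamma-\cos(\pi k_1/X)},$$
which is Eq.~(\ref{a0}). So the infimum for one slit is $a_0(k_1,X)$, and it is
not attained.

Now let $g\ge2$ and $X=\infty$. By Lemma \ref{L6}, $a_*$ decreases strictly as
$h_2\to\infty$. For each fixed $a$, Lemma \ref{L2} shows that $\Om'(c_1)$ tends
to its value for the comb of width $k_2$ with the single slit $(k_1,h_1)$. By
the sign rule of Lemma \ref{L5}, $a_*$ tends to the critical position of that
comb. The one-slit result completes the proof. \epf

\subsection{Concavity and the frequency map}

We can now prove the main theorem.

\begin{theorem}\label{Th3}
Fix $g\ge1$, wave numbers $0<k_1<\dots<k_g$ and a mean value $M>0$. For the
corresponding algebro-geometric solutions of the CH equation, the following are
equivalent:
\begin{enumerate}
\item condition (\ref{T}) holds;
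\item the Hessian of $H$ is negative definite at every point of $\Delta$;
\item $H$ is concave on $\Delta$;
\item $\det(\pa\nu/\pa I)\ne0$ at every point of $\Delta$;
\item the map $I\mapsto\nu$ is injective on $\Delta$.
\end{enumerate}
In this case $I\mapsto\nu$ is a real-analytic diffeomorphism onto its image.
\end{theorem}

\pf Condition (\ref{T}) says that $a_0(k_1,k_2)\ge1$. If it holds, then $a_*>1$
for every $h$, by Proposition \ref{Pr2}. So $r_1>0$ on $\Delta$, and Theorem
\ref{Th2} gives item 2. Since $\Delta$ is convex and $\nu=\nabla H$, items 3, 4
and 5 follow.

Suppose that (\ref{T}) fails. Then $a_*<1$ for some $h$, so $r_1<0$ at some
point of $\Delta$. By Eq.~(\ref{Hess}), items 2 and 3 fail. By Lemma \ref{L3},
$r_1>0$ at another point. On the segment joining the two points, the analytic
function $r_1$ changes sign at one of its zeros. Near that zero
$r_2,\dots,r_g$ are positive. Hence
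$$\det\frac{\pa\nu}{\pa I}=(-1)^g\,r_1\cdots r_g
\Big(\det\frac{\pa h}{\pa I}\Big)^2$$
changes sign, and item 4 fails. A continuous injection of a connected open
subset of $\R^g$ into $\R^g$ has constant local degree. So item 5 fails too.
\epf

In particular, we obtain two sharp constants.

\begin{corollary}
\begin{enumerate}
\item For a given $k_1$, the properties in Theorem \ref{Th3} hold for all $g$
and all $k_2,\dots,k_g$ if and only if $k_1\ge k_*=\pi/\ln(2+\sqrt3)$. If
$k_1<\sqrt3$, they never hold.
\item For a given period $L$, they hold for all $g$ and all wave vectors in
$(2\pi/L)\Z^g$ if and only if $L\le4\ln(1+\sqrt2)$.
\end{enumerate}
\end{corollary}

\pf Let $g\ge2$, $\alpha=\pi/k_2$ and $\gamma=\cosh\alpha$. If $k_2\le k_*$,
then $\gamma\ge2$ and (\ref{T}) fails. Otherwise (\ref{T}) reads
$k_1\ge\theta(\alpha)/\alpha$, where $\theta=\arccos(2/\gamma-\gamma)$. We have
$\theta(0)=0$ and
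$$\frac{d\theta}{d\alpha}=\frac{2+\gamma^2}{\gamma\sqrt{4-\gamma^2}},$$
which increases for $1\le\gamma<2$. So the threshold $\theta/\alpha$ decreases
from $k_*$ to $\sqrt3$ as $k_2$ increases from $k_*$ to $\infty$. This proves
item 1.

It also shows that the worst case in item 2 is $k_1=2\pi/L$, $k_2=4\pi/L$. There
(\ref{T}) becomes $\cosh^2(L/4)\le2$. \epf

In the periodic problem $I_0$ is a Casimir of $\pa m+m\pa$. It is therefore also
natural to fix $I_0$ instead of $M$. This leads to the laboratory frequencies
$\omega_j$.

\begin{corollary}\label{Co2}
Assume (\ref{T}) and fix $I_0$. Then $\omega_j=\pa H/\pa I_j$, and the Hessian
of $H$ is negative definite on the hyperplane $\omega\cdot\de I=0$. So every
torus satisfies Arnold's isoenergetic nondegeneracy condition.
\end{corollary}

\pf By Theorem \ref{Th1}, $H$ is a function of
$(I_0,\dots,I_g)\in\R_+^{g+1}$ with gradient $(v,\omega)$. Scaling $z$ shows
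that it is homogeneous of degree two. So its Hessian takes the value $2H>0$ on
the radial vector. Where all $r_j>0$, the Hessian is negative definite on the
hyperplane $\de M=0$, and thus has signature $(1,g)$. It is then negative
definite on the orthogonal complement of the radial vector, which is the
hyperplane $\de H=0$. Now restrict to $\de I_0=0$. Finally, $\omega\ne0$ by
Eq.~(\ref{Dub}), because $m>0$ implies $u>0$. \epf

The last consequence needs no condition on the wave numbers.

\begin{corollary}
For every $k$, the tori filled with time-periodic solutions are dense among the
tori with wave vector $k$. In every genus, the branch points giving solutions
periodic in both $x$ and $t$ are dense.
\end{corollary}

\pf By Lemma \ref{L3} and the previous proof, the Jacobian of
$(I_0,\dots,I_g)\mapsto(v,\omega)$ is nonzero somewhere. Being analytic, it is
nonzero on a dense open set. So the points with rational $\omega$ are dense. By
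Lemma \ref{L1}, we may first approximate $k$ by a rational vector. \epf

\subsection{Comparison with small waves and peakons}

Two formal expansions, which the proofs do not use, agree with the constants
above. For a small travelling wave
$u=1+\varepsilon\cos(kx-\omega t)+\cdots$ of mean $1$, the Stokes expansion
gives
$$\frac\nu k=\frac2{1+k^2}+\varepsilon^2\,\frac{(1+k^2)(3-k^2)}{16k^2}+\cdots.$$
The nonlinear shift changes sign at $k=\sqrt3$.

The extremal limit $h_2\to\infty$, $h_1\to0$ with $k_2=2k_1$ corresponds to two
nearly equal and nearly equidistant peakons per period. Give them momenta
$b\pm\eta$ and separation $L/2+\xi$. Up to constants, their Hamiltonian is
$$\eta^2\big(\cosh(L/2)-\cosh\xi\big)+b^2\cosh\xi.$$
Over a linear oscillation of energy ${\cal E}$, its quartic part has the average
$$\frac{{\cal E}^2}{16b^2}\cdot\frac{\cosh(L/2)-3}{\cosh(L/2)-1}.$$
This changes sign at $\cosh(L/2)=3$, that is, at $L=4\ln(1+\sqrt2)$.

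\begin{remark}\rm
Our theorems cover smooth solutions with $m>0$, and those with $m<0$ through
$u(x,t)\mapsto-u(-x,t)$. They do not cover momenta that change sign. They supply
the twist hypothesis for a KAM theory of large finite-gap CH solutions, but we
do not prove a persistence theorem here.
\end{remark}

\section*{Appendix}
\begin{center}{\bf Angle coordinates and degenerate combs}\end{center}

\noindent{\bf 1. Proof of Proposition \ref{Pr1}.}
Let $\phi=\alpha z^g+\beta z^{g-1}+\cdots$ be a real polynomial with
$\phi(0)=0$, and let $S=\frac12\sum e_i$. The form
$\eta_\phi=\sum_j\phi(\mu_j)\,d\mu_j/y_j$ is smooth and closed on $\T$. By
Eq.~(\ref{Dub}) and Lagrange interpolation,
$$\eta_\phi(\pa_x)=\alpha,\qquad \eta_\phi(\pa_t)=-\beta-S\alpha.$$
As in Eq.~(\ref{norm}), there are unique such polynomials $\phi_i$ with
$\int_{G_j}\phi_i\,dz/\sqrt R=-\pi\de_{ij}$. The forms $\eta_{\phi_i}$ are
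independent at each point, by Vandermonde's determinant. Their periods are
$\pm2\pi\de_{ij}$. So $d\vartheta_i=\eta_{\phi_i}$ defines a diffeomorphism
$\T\to\R^g/2\pi\Z^g$, and both vector fields are constant in these coordinates.

Put $Q=\Om+vP=z+O(z^{-1})$. Apply Eq.~(\ref{Cauchy}) to $\phi_iP/\sqrt R$ and
$\phi_iQ/\sqrt R$, and compare the coefficients of $1/z$. This gives
$\alpha_i=k_i$ and $\beta_i+S\alpha_i=\omega_i$. Hence
$\vartheta=kx-\omega t+\vartheta^0$.

Next, $F_x(\mu_j)=-y_j/\mu_j$. So $R/z^2-F_x^2=F\Phi$, where $z\Phi$ is a monic
polynomial of degree $g+1$. Differentiating in $x$ shows that $\Phi+2F_{xx}$
vanishes at $\mu_j$ when $y_j\ne0$, and hence always by continuity. This proves
Eq.~(\ref{FF}) with
$$m=\frac{e_0e_1\cdots e_{2g}}{2F(0)^2}>0.$$
The coefficient of $z^{2g-1}$ in Eq.~(\ref{FF}) gives $m=u-u_{xx}$. Also
$F_t=u_xF-(u+z)F_x$, since both sides have degree less than $g$ and agree at all
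$\mu_j$. At $z=0$ this identity is Eq.~(\ref{CH}).

To find the averages, fix a real $z\notin[0,e_0]$ and consider the closed form
$\eta=\sum_j\mu_j\,d\mu_j/((z-\mu_j)y_j)$. Interpolation gives
$$\eta(\pa_x)=\frac1{F(z)},\qquad \eta(\pa_t)=\de_{g1}-\frac{u+z}{F(z)}.$$
Comparing periods shows that $\eta$ differs by an exact form from
$$\frac1\pi\sum_i\Big(\int_{G_i}\frac{\zeta\,d\zeta}{(\zeta-z)\sqrt{R(\zeta)}}
\Big)d\vartheta_i.$$
Put $Y=\sqrt R/(zF)$. Eq.~(\ref{Cauchy}) for $zP/\sqrt R$ and $zQ/\sqrt R$ now
yields
$$\av{Y}=P,\qquad \av{(u+z)Y}=Q.$$
In fact $Y-P$ is the $x$-derivative of a function on $\T$, so $P$ is also the
spatial mean of $Y$.

By Eq.~(\ref{FF}), $Y^2=1-2m/z-2\ell_x-\ell^2$, where
$\ell=F_x/F=u_x/z+O(z^{-2})$. Up to $x$-derivatives, this gives
$$Y=1-\frac uz-\frac{u^2+u_x^2}{2z^2}+O(z^{-3}),$$
which identifies $M$ and $H$. As $z\uparrow0$ we have $Y\sim\sqrt{2m/|z|}$ and
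$Q/P\to v$. This identifies $I_0$ and $v$. \epf

\noindent{\bf 2. Proof of Lemma \ref{L2}.}
Let $\tilde\Pi$ be the union of $\Pi$, $\R_+$ and the mirror image of $\Pi$. The
inverse of $P$ maps $\tilde\Pi$ conformally onto
$\overline\C\setminus[0,e_0]$, with polar part $M/(a-w)$. So $4M/e_0$ is the
conformal radius of $\tilde\Pi$ at $a$. The boundary arc corresponding to
$[\zeta,e_0]$ has harmonic measure $\frac2\pi\arccos\sqrt{\zeta/e_0}$ at $a$.

In item 1, and in item 2 with $a_0>0$, the domains converge in the sense of
Carath\'eodory. Hence the conformal radii converge. In item 1 the limiting
domain lies in $\tilde\Pi$. The part of its boundary inside $\tilde\Pi$ consists
of the rays $\pm ik_n+(h_n,\infty)$, whose harmonic measure tends to $0$. In
item 2 the harmonic measure of the two shrinking slits tends to $0$. By the
maximum principle, the harmonic measures of the common boundary arcs converge.
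This gives the stated limits of $e_i$ and $c_j$. If $a\to0$, the harmonic
measure of $[-ik_1,ik_1]$ tends to $1$, so $e_1/e_0\to0$.

In item 1 the convergence of $\re P$ follows from Eq.~(\ref{PO}). The function
$\re\Om$ is the unique harmonic function off $E$ that vanishes on $E$ and
differs from $\re z$ by a bounded function. By the maximum principle
$|\re\Om-\re z|\le e_0$, so these functions form a normal family. Every limit
vanishes on the limiting bands, since their lengths stay positive and give
uniform barriers. Every limit is also bounded near $0$, so that point is
removable. Uniqueness identifies the limit, and the derivatives converge because
the functions are harmonic. \epf

\end{document}
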